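\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\title{The Numerical Index of Symmetric Planes and of Real $L_p$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiclana recently proved that the numerical index of the real space $\ell_p^2$
is the numerical radius $M_p$ of the rotation $J$ by a right angle. We show
that $n(X)=v(J)$ for every absolute symmetric norm on the plane. For real
$L_p$-spaces of arbitrary dimension at least two, we prove that
$n(L_p(\mu))\ge p^{-1/p}q^{-1/q}M_p$, which is six times the previous lower
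bound, and that
\[
n(L_p(\mu))=1-\frac{\log(2p)+1}{p}+O\Bigl(\frac{\log^2p}{p^2}\Bigr)
\qquad(p\to\infty).
\]
Thus the two-dimensional formula is asymptotically exact, uniformly in the
dimension.
\end{abstract}

\section{Introduction}

The numerical index measures how much of the norm of an operator can be
detected from its numerical range. All spaces in this paper are real. A
\emph{state} of a Banach space $X$ is a pair $(x,x^*)\in X\times X^*$ with
$\|x\|=\|x^*\|=x^*(x)=1$. The numerical radius of a bounded operator $T$ on $X$
and the numerical index of $X$ are
\[
v(T):=\sup\{|x^*(Tx)|:(x,x^*)\text{ is a state}\},
\qquad
n(X):=\inf\{v(T):\|T\|=1\}.
\]

The problem of finding $n(L_p(\mu))$ goes back to Duncan, McGregor, Pryce and
White \cite{DMPW}. For $1<p<\infty$ and $q=p/(p-1)$, put
\[
J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\qquad
M_p:=\max_{0\le t\le1}\frac{|t-t^{p-1}|}{1+t^p},
\qquad
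\kappa_p:=p^{-1/p}q^{-1/q}\ge\frac12.
\]
The number $M_p$ is the numerical radius of $J$ on $\ell_p^2$, and Chiclana
\cite{Chiclana} proved that $n(\ell_p^2)=M_p$. We extend this theorem in two
directions.

The first extension shows that only the symmetries of $\ell_p^2$ matter. A norm
on $\R^2$ is \emph{absolute and symmetric} if
$\|(a,b)\|=\|(|a|,|b|)\|=\|(b,a)\|$ for all $a,b$.

\begin{theorem}\label{thm:plane}
Let $X$ be $\R^2$ with an absolute symmetric norm. Then
\[
n(X)=v(J).
\]
If $X=\ell_p^2$ with $1<p<\infty$ and $p\ne2$, then $\pm J$ are the only
norm-one operators whose numerical radius is $n(X)$.
\end{theorem}

The second extension removes the restriction on the dimension.

\begin{theorem}\label{thm:Lp}
Let $1<p<\infty$, let $r=\max\{p,q\}$, and suppose that $\dim L_p(\mu)\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\kappa_pM_p\le n(L_p(\mu))\le M_p$. In particular,
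$n(L_p(\mu))\ge M_p/2$.
\item There is an absolute constant $C$ such that
\[
\Bigl(1-C\,\frac{\log^2r}{r^2}\Bigr)M_p\le n(L_p(\mu)).
\]
Consequently, as $p\to1$ or $p\to\infty$, and uniformly in $\mu$,
\[
n(L_p(\mu))=1-\frac{\log(2r)+1}{r}+O\Bigl(\frac{\log^2r}{r^2}\Bigr).
\]
\end{enumerate}
\end{theorem}

An explicit form of (ii) is given in \eqref{eq:explicit}. We do not determine
the exact value of $n(L_p(\mu))$ in dimension three or higher.

\subsection*{Related work}

Mart\'in and Mer\'i \cite{MM09} showed that
$\max\{2^{-1/p},2^{-1/q}\}M_p\le n(\ell_p^2)\le M_p$. Equality on the right was
obtained for successively larger ranges of $p$ in \cite{MQ21,MZ,MQ24}, and for
all $p$ in \cite{Chiclana}.

For other absolute symmetric norms, the identity $n(X)=v(J)$ was known for
certain polygonal unit balls \cite{MM07}. Mer\'i and Quero \cite{MQ21} observed
that it held in every computed example, and proved it under the hypothesis
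\[
v(J)\Bigl(1+\frac1{c_2}+\frac1{c_3}\Bigr)\le1.
\]
Here $c_2,c_3\in(0,1]$ are the moduli of the values of two reflections at a
state where $v(J)$ is attained. This hypothesis fails whenever $v(J)>1/3$.
Theorem~\ref{thm:plane} shows that it can be dropped. Our proof begins as
theirs does, by testing an operator on the orbit of one extremal state. The
same test, followed by a reduction to a worst corner, is used in
\cite{Chiclana}. Our new step is to dominate the worst matrix by means of a
rank-one operator built from the state itself.

In arbitrary dimension, Mart\'in, Mer\'i and Popov \cite{MMP1} proved that
$n(L_p(\mu))\ge M_p/(12e)$. Combining their method with their computation of
the absolute numerical index \cite{MMP2} gives
\[
n(L_p(\mu))\ge\frac{\kappa_pM_p}{6}\ge\frac{M_p}{12}.
\]
This is the best earlier lower bound known to us, and it stays below $1/6$ for
every $p$. They conjectured that $n(L_p(\mu))=M_p$ in infinite dimension
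\cite[Problem~5.1]{MMP2}. Colbrook \cite{Colbrook} recently disproved this by
showing that $n(\ell_p^3)<M_p$ for all $1<p<\infty$, $p\ne2$. We follow the
account of his result given by Perelmuter \cite{Perelmuter}, who disproved the
companion conjecture for complex spaces. Neither result is used below, but
Colbrook's shows that an error term in Theorem~\ref{thm:Lp}(ii) is necessary.

To prove Theorem~\ref{thm:Lp}, we test an operator on random vectors with
independent coordinates and prescribed means. This reduces the problem to an
inequality for a concave envelope. Random decoupling and concave envelopes are
standard devices, the latter being familiar from Burkholder's method. What
makes them effective here is that the extremal vectors of $J$ supply the right
two-point distributions.

Section~\ref{sec:prelim} fixes notation. The main estimates are stated in
Section~\ref{sec:main}, and both theorems are deduced from them in
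Section~\ref{sec:proofs}. Sections~\ref{sec:polytope}--\ref{sec:Mp} prove the
estimates.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be $\R^2$ with an absolute symmetric norm. We identify $X^*$ with
$\R^2$; its norm is again absolute and symmetric. Every signed permutation
matrix $U$ is an isometry, satisfies $U^{-1}JU=\pm J$, and sends a state
$(x,x^*)$ to the state $(Ux,Ux^*)$. An absolute norm is nondecreasing in the
modulus of each coordinate. Hence, writing $|T|$ for the matrix of moduli of
the entries of $T$,
\begin{equation}\label{eq:domination}
|T|\le S\text{ entrywise}\quad\Longrightarrow\quad\|T\|\le\|S\|.
\end{equation}

In finite dimension, $T$ and $T^*$ have the same norm and numerical radius. In
particular, $n(\ell_p^m)=n(\ell_q^m)$ and $M_p=M_q$. We also need the following
known result; see \cite{EK} and \cite[Proposition~6.1]{MMPR}.

\begin{lemma}\label{lem:known}
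Let $1<p<\infty$. The sequence $(n(\ell_p^m))_{m\ge1}$ is nonincreasing, and
$n(L_p(\mu))=\inf_m n(\ell_p^m)$ whenever $L_p(\mu)$ is infinite-dimensional.
\end{lemma}

The remaining notation refers to a fixed $p>2$. Write
$z^\#:=|z|^{p-1}\operatorname{sign}z$ for $z\in\R$. Every operator $T$ on
$\ell_p^m$ satisfies
\begin{equation}\label{eq:radius}
\Bigl|\sum_i z_i^\#(Tz)_i\Bigr|\le v(T)\sum_i|z_i|^p\qquad(z\in\R^m).
\end{equation}
Let $M:=M_p$, and choose $t_0\in(0,1)$ with
\begin{equation}\label{eq:t0}
t_0-t_0^{p-1}=M(1+t_0^p).
\end{equation}
Then $0<M<t_0<1$. We set
\[
\delta:=\frac1M-1,\qquad
\Delta:=\frac{p-2}{M}-pM,\qquad
A_p:=1-\frac{\Delta^2}{4(p-1)}-\frac1{2pM}.
\]

For $\sigma,y\in\R$, define
\[
\Gamma(\sigma,y):=\sup\Bigl\{\E\Bigl[\frac{\sigma Z^\#}{M}-|Z|^p\Bigr]:\E Z=y\Bigr\},
\qquad
\psi(\sigma):=\Gamma(\sigma,1)+1-\frac\sigma M,
\]
where $Z$ ranges over real random variables with finitely many values. The
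supremum is finite because $z\mapsto\sigma z^\#/M-|z|^p$ is bounded above.
Finally, for $G\in\R$ and $|d|<1$, let
\begin{equation}\label{eq:W}
W(G,d):=\frac{1-d}2\,\psi\Bigl(\frac{G-Md}{1-d}\Bigr)
+\frac{1+d}2\,\psi\Bigl(-\frac{G-Md}{1+d}\Bigr).
\end{equation}
Note that $W(-G,-d)=W(G,d)$.

\section{The main estimates}\label{sec:main}

Theorem~\ref{thm:plane} rests on the fact that the orbit of a single state
already controls the operator norm.

\begin{lemma}\label{lem:polytope}
Let $X$ be $\R^2$ with an absolute symmetric norm, and let $0\le t<s\le1$.
Suppose that $X$ has a state $(x,x^*)$ in which $x$ and $x^*$ are positive
multiples of $(1,t)$ and $(1,s)$, respectively. If
$T=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ satisfies
\begin{equation}\label{eq:polytope}
|a+std|+|tb+sc|\le s-t,
\qquad
|sta+d|+|sb+tc|\le s-t,
\end{equation}
then $\|T\|\le1$. If moreover $0<t<s<1$, then $\|T\|=1$ only for $T=\pm J$.
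\end{lemma}

For Theorem~\ref{thm:Lp}, we first pass from operators to a scalar inequality
that does not involve the dimension. The variable $d$ stands for a diagonal
entry of the operator, and $G$ for $M$ times the ratio between a coordinate of
$Ty$ and the same coordinate of $y$.

\begin{lemma}\label{lem:transfer}
Let $p>2$, $A>0$ and $B\ge0$. Suppose that $W(G,d)\ge AG^p-B$ for all $G\ge0$
and $|d|<1$. Then
\[
n(\ell_p^m)\ge\Bigl(\frac A{1+B}\Bigr)^{1/p}M_p\qquad\text{for every }m.
\]
\end{lemma}

We apply this with two lower bounds for $W$. The first is useful for every $p$,
and the second loses very little when $p$ is large.

\begin{lemma}\label{lem:first}
If $p>2$, $G\ge0$ and $|d|<1$, then
$W(G,d)\ge\frac1pG^p-(q^{p-1}-1)$.
\end{lemma}

\begin{lemma}\label{lem:second}
If $p>2$, $G\ge0$ and $|d|<1$, then
$W(G,d)\ge A_pG^p-\frac32\delta$.
\end{lemma}

The size of the constants in Lemma~\ref{lem:second} is governed by the
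following expansion.

\begin{lemma}\label{lem:Mp}
As $p\to\infty$,
\[
M_p=1-\frac{\log(2p)+1}p+O\Bigl(\frac{\log^2p}{p^2}\Bigr).
\]
\end{lemma}

\section{Proof of Theorems \ref{thm:plane} and \ref{thm:Lp}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Since $\|J\|=1$, we have $n(X)\le v(J)$, and we may assume that $v(J)>0$. By
compactness there is a state $(x,x^*)$ with $|x^*(Jx)|=v(J)$. After applying a
signed permutation, we have $x_1\ge x_2\ge0$. The inequalities
$x^*(Ux)\le x^*(x)$, for signed permutations $U$, give
\[
x_1^*x_1\ge0,\qquad x_2^*x_2\ge0,\qquad(x_1^*-x_2^*)(x_1-x_2)\ge0.
\]
If $x_2=0$, we may change the sign of the second coordinate without changing
$x$. If $x_1=x_2$, we may likewise exchange the coordinates. In all cases we
can therefore arrange that $x_1^*\ge x_2^*\ge0$.

Thus $x=x_1(1,t)$ and $x^*=x_1^*(1,s)$, where $s,t\in[0,1]$ and
$x_1x_1^*=1/(1+st)$. It follows that $v(J)=|s-t|/(1+st)$, so $s\ne t$. Passing
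to $X^*$ exchanges $s$ and $t$. Since $J^*=-J$, it does not affect the
assertions to be proved, and we may assume that $t<s$.

Let $T=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Evaluate $T$
at the four states proportional to $((1,\pm t),(1,\pm s))$ and
$((\pm t,1),(\pm s,1))$, with matching signs. This gives
\[
(1+st)\,v(T)\ge\max\bigl\{|a+std|+|tb+sc|,\ |sta+d|+|sb+tc|\bigr\}.
\]
Hence $v(T)\le v(J)$ implies \eqref{eq:polytope}, and then $\|T\|\le1$ by
Lemma~\ref{lem:polytope}. By homogeneity, $n(X)\ge v(J)$.

For $\ell_p^2$ with $1<p<\infty$ and $p\ne2$, the chosen state satisfies
$s=t^{p-1}\ne t$, so $s,t\in(0,1)$. The last part of Lemma~\ref{lem:polytope}
now identifies the minimizers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
A finite-dimensional $L_p(\mu)$ is isometric to some $\ell_p^m$. Hence
Lemma~\ref{lem:known} gives
\[
\inf_m n(\ell_p^m)\le n(L_p(\mu))\le n(\ell_p^2)\le M_p.
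\]
It remains to bound $n(\ell_p^m)$ from below. Since $M_2=0$, by duality we may
assume that $p>2$.

Lemmas~\ref{lem:transfer} and~\ref{lem:first} give
$n(\ell_p^m)\ge(pq^{p-1})^{-1/p}M_p=\kappa_pM_p$, which proves (i).

Whenever $A_p>0$, Lemmas~\ref{lem:transfer} and~\ref{lem:second} give
\begin{equation}\label{eq:explicit}
n(L_p(\mu))\ge\Bigl(\frac{A_p}{1+\frac32\delta}\Bigr)^{1/p}M_p.
\end{equation}
By Lemma~\ref{lem:Mp}, we have $\delta=O((\log p)/p)$ and
$\Delta=p(M^{-1}-M)-2M^{-1}=O(\log p)$. Thus $A_p=1-O((\log^2p)/p)$, and the
factor multiplying $M_p$ in \eqref{eq:explicit} is $1-O((\log^2p)/p^2)$. This
proves the inequality in (ii) for large $p$. Enlarging $C$ makes it trivial for
the remaining values. The expansion follows from Lemma~\ref{lem:Mp}.
\end{proof}

For example, when $p=100$, inequality \eqref{eq:explicit} and the upper bound
$M_p$ give $0.934<n(L_p(\mu))<0.939$ in every dimension at least two.

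\section{Proof of Lemma \ref{lem:polytope}}\label{sec:polytope}

Because $st<1$ and $t<s$, the quantities
\[
u_1=\frac{a+std}{s-t},\qquad u_2=\frac{tb+sc}{s-t},\qquad
u_3=\frac{sta+d}{s-t},\qquad u_4=\frac{sb+tc}{s-t}
\]
are linear coordinates on the space of matrices. In these coordinates,
\eqref{eq:polytope} describes the product of the squares $|u_1|+|u_2|\le1$ and
$|u_3|+|u_4|\le1$. It suffices to estimate the norm at the sixteen vertices of
this polytope. Let $F=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

The four vertices with $u_2=u_4=0$ are
\[
\pm\frac{s-t}{1+st}\begin{pmatrix}1&0\\0&1\end{pmatrix},
\qquad
\pm\frac{s-t}{1-st}\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Since $(1-st)-(s-t)=(1-s)(1+t)$, their norms are at most $1$, and less than $1$
if $s<1$.

The four vertices with $u_1=u_3=0$ are $\pm J$ and $\pm\frac{s-t}{s+t}F$. The
last two have norm at most $1$, and less than $1$ if $t>0$.

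The four vertices with $u_2=u_3=0$ satisfy $|T|=Q$, where
\[
Q:=\begin{pmatrix}
\dfrac{s-t}{1-s^2t^2}&\dfrac s{s+t}\\[3mm]
\dfrac t{s+t}&\dfrac{st(s-t)}{1-s^2t^2}
\end{pmatrix}.
\]
The four with $u_1=u_4=0$ satisfy $|T|=FQF$. By \eqref{eq:domination}, it
remains to estimate $\|Q\|$.

The rank-one operator $Pz:=x^*(Fz)\,x$ has norm one, and its matrix is
\[
P=\frac1{1+st}\begin{pmatrix}s&1\\st&t\end{pmatrix}.
\]
Put
\[
\theta:=\frac{s-t}{s(1-st)},
\qquad
\rho:=\frac{t(1+s^2)}{(s+t)(1+st)}.
\]
Then
\[
1-\theta=\frac{t(1-s^2)}{s(1-st)},
\qquad
1-\rho=\frac{s(1+t^2)}{(s+t)(1+st)}.
\]
So $\theta,\rho\in[0,1]$, and both lie in $(0,1)$ when $0<t<s<1$. The entries
of $Q-\theta P$ are
\begin{align*}
(Q-\theta P)_{11}&=0,\\
(Q-\theta P)_{22}&=\frac{t(s-t)}{1-s^2t^2}\Bigl(s-\frac1s\Bigr)\le0,\\
(Q-\theta P)_{12}&=\frac{t^2(1-s^4)}{s(s+t)(1-s^2t^2)}=(1-\theta)\rho,\\
(Q-\theta P)_{21}&=\frac{t(1-s^2)(1+t^2)}{(s+t)(1-s^2t^2)}=(1-\theta)(1-\rho).
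\end{align*}
Hence $Q\le\theta P+(1-\theta)\max\{\rho,1-\rho\}F$ entrywise, and
\eqref{eq:domination} yields
\[
\|Q\|\le\theta+(1-\theta)\max\{\rho,1-\rho\}\le1.
\]
This proves the first assertion.

If $0<t<s<1$, the last inequality is strict, so every vertex other than $\pm J$
has norm less than $1$. A norm-one element of the polytope must then be a
convex combination of $J$ and $-J$, and hence equals $\pm J$. \qed

\section{Proof of Lemma \ref{lem:transfer}}\label{sec:transfer}

We start with the properties of $\Gamma$ and $\psi$ used here and in the next
section. Write
\[
\psi_0(\sigma):=1+|\sigma|^p+\frac{\sigma^\#-\sigma}M.
\]

\begin{lemma}\label{lem:Gamma}
Let $p>2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $\Gamma$ is convex in $\sigma$ and concave in $y$, and
$\Gamma(k\sigma,ky)=|k|^p\Gamma(\sigma,y)$ for $k\ne0$.
\item We have $\Gamma(\sigma,y)\ge\sigma y^\#/M-|y|^p$.
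\item If $y$ lies in the closed interval with endpoints $-t_0\sigma$ and
$\sigma/t_0$, then $\Gamma(\sigma,y)\ge|\sigma|^p+\sigma^\#y/M$.
\item The function $\psi$ is convex and nonnegative, and $\psi(M)=0$.
Moreover, $\psi(\sigma)\ge\psi_0(\sigma)$ if $\sigma\ge t_0$ or
$\sigma\le-1/t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a function of $\sigma$, $\Gamma$ is a supremum of affine functions.
Concavity in $y$ follows by mixing distributions, and homogeneity by replacing
$Z$ with $kZ$. This proves (i). For (ii), take $Z$ constant.

By \eqref{eq:t0}, both $z=\sigma/t_0$ and $z=-t_0\sigma$ satisfy
$\sigma z^\#-\sigma^\#z=M(|\sigma|^p+|z|^p)$, that is,
\[
\frac{\sigma z^\#}M-|z|^p=|\sigma|^p+\frac{\sigma^\#z}M.
\]
Choosing $Z$ with mean $y$ and supported on these two points proves (iii).

With $y=1$, parts (i)--(iii) give all of (iv) except the inequality
$\psi(M)\le0$. For this, note that $z^\#-|z|^p=z^\#(1-z)\le1-z$ for every
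$z\in\R$. Hence $\psi(M)=\Gamma(M,1)\le0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $T=(T_{ij})$ be an operator on $\ell_p^m$ with $v(T)<1$. Its diagonal
entries $d_i:=T_{ii}$ satisfy $|d_i|<1$. Fix $y\in\R^m$ with no zero
coordinate, and put
\[
g:=Ty,\qquad h_i:=g_i-d_iy_i=\sum_{j\ne i}T_{ij}y_j.
\]
Let $Z_1,\dots,Z_m$ be independent random variables with finitely many values
and with $\E Z_i=y_i$. By independence,
\[
\E\sum_iZ_i^\#(TZ)_i=\sum_i\E\bigl[h_iZ_i^\#+d_i|Z_i|^p\bigr].
\]
Thus \eqref{eq:radius} implies, for each $\varepsilon\in\{-1,1\}$,
\[
\sum_i\E\bigl[\varepsilon h_iZ_i^\#-(1-\varepsilon d_i)|Z_i|^p\bigr]\le0.
\]
The distributions of the $Z_i$ can be chosen separately. Taking the supremum in
each summand, and then averaging over $\varepsilon$, we obtain
\begin{equation}\label{eq:sum}
\sum_i\ \sum_{\varepsilon=\pm1}\frac{1-\varepsilon d_i}2\,
\Gamma\Bigl(\frac{\varepsilon Mh_i}{1-\varepsilon d_i},\,y_i\Bigr)\le0.
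\end{equation}

Put $G_i:=Mg_i/y_i$, so that $Mh_i/y_i=G_i-Md_i$. Use the homogeneity of
$\Gamma$ and substitute $\Gamma(\sigma,1)=\psi(\sigma)-1+\sigma/M$. The two
linear terms cancel, and the inner sum in \eqref{eq:sum} becomes
$|y_i|^p(W(G_i,d_i)-1)$. By the hypothesis and the symmetry
$W(-G,-d)=W(G,d)$, this is at least
\[
AM^p|g_i|^p-(1+B)|y_i|^p.
\]
Therefore $AM^p\|Ty\|_p^p\le(1+B)\|y\|_p^p$. The vectors $y$ under consideration
are dense, so $\|T\|\le M^{-1}((1+B)/A)^{1/p}$ whenever $v(T)<1$. The lemma
follows by homogeneity.
\end{proof}

\section{Proof of Lemmas \ref{lem:first} and \ref{lem:second}}\label{sec:scalar}

For $G>M$ and $|d|<1$, we use the notation
\[
\lambda:=\frac{1-d}2,\qquad\nu:=\frac{1+d}2,\qquad H:=G-Md>0,
\]
and
\begin{equation}\label{eq:uw}
u:=\frac H{1-d}=M+\frac{G-M}{1-d},
\qquad
w:=\frac H{1+d}=\frac{G+M}{1+d}-M.
\end{equation}
Then $u>M$, $w>0$, and
\[
W(G,d)=\lambda\psi(u)+\nu\psi(-w),
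\qquad
\lambda+\nu=1,
\qquad
\lambda u=\nu w=\frac H2.
\]

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Bernoulli's inequality gives $q^{p-1}=(1+\frac1{p-1})^{p-1}\ge2$. Since
$W\ge0$, the assertion holds for $G\le1$. Assume that $G>1$.

Suppose first that $d\ge0$. Then $G=(1-d)u+dM$ is a convex combination of $u$
and $M$, so $u\ge G>1$. Hence $\psi(u)\ge\psi_0(u)\ge u^p$, and
\[
G^p\le(1-d)u^p+dM^p\le2\lambda\psi(u)+1\le2W(G,d)+1.
\]
Thus $W(G,d)\ge(G^p-1)/2\ge G^p/p-1$, which suffices.

Now suppose that $d<0$, so that $H\ge G$. Write $1=\frac1p\cdot0+\frac1q\cdot q$.
Parts (i)--(iii) of Lemma~\ref{lem:Gamma} give, for every $\sigma$,
\[
\Gamma(\sigma,1)\ge\frac1p\Gamma(\sigma,0)+\frac1q\Gamma(\sigma,q)
\ge\frac{|\sigma|^p}p+\frac{q^{p-2}\sigma}M-q^{p-1}.
\]
Apply this at $\sigma=u$ and $\sigma=-w$, with weights $\lambda$ and $\nu$. The
linear terms cancel because $\lambda u=\nu w$. By Jensen's inequality,
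\[
W(G,d)-1\ge\frac{\lambda u^p+\nu w^p}p-q^{p-1}
\ge\frac{H^p}p-q^{p-1}\ge\frac{G^p}p-q^{p-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
From \eqref{eq:t0} we have
\begin{equation}\label{eq:small}
t_0^p+\frac{t_0^{p-1}}M=\frac{t_0}M-1\le\delta.
\end{equation}
If $G\le M$, then $A_pG^p\le M^p\le t_0^p\le\delta$, and the assertion follows
from $W\ge0$. Assume that $G>M$, and put $A':=1-\Delta^2/(4(p-1))$.

\medskip\noindent\emph{Case 1: $w\ge1/M$.} We claim that
\begin{equation}\label{eq:claim}
\lambda\psi(u)+\nu\psi_0(-w)\ge1-\delta+A'G^p.
\end{equation}
Since $w\ge1/M>1/t_0$, we have $\psi(-w)\ge\psi_0(-w)$. So the claim implies
the lemma in this case.

If $u\ge t_0$, then $\psi(u)\ge\psi_0(u)$. If $M<u<t_0$, then
$\psi_0(u)\le u^p+u^{p-1}/M\le\delta$ by \eqref{eq:small}. In either case
$\psi(u)\ge\psi_0(u)-\delta$. Using $\lambda u=\nu w$, we see that the left side
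of \eqref{eq:claim} is at least $1-\delta+\omega_1u^p+\omega_2w^p$, where
\[
\omega_1:=\lambda\Bigl(1+\frac1{Mu}\Bigr)\ge0,
\qquad
\omega_2:=\nu\Bigl(1-\frac1{Mw}\Bigr)\ge0.
\]
Since $\lambda-\nu=\lambda^2-\nu^2=-d$, these weights satisfy
\[
\omega_1u+\omega_2w=H-\frac dM,
\qquad
\omega_1+\omega_2=1-\frac{2d}{MH}.
\]
Apply the tangent-line inequality $z^p\ge G^{p-1}(pz-(p-1)G)$ at $z=u$ and
$z=w$. Since $G=H+Md$, we obtain
\begin{align*}
\omega_1u^p+\omega_2w^p
&\ge G^{p-1}\Bigl[p\Bigl(H-\frac dM\Bigr)-(p-1)G\Bigl(1-\frac{2d}{MH}\Bigr)\Bigr]\\
&=G^{p-1}\Bigl[G+\Delta d+\frac{2(p-1)}H\,d^2\Bigr]\\
&\ge G^{p-1}\Bigl[G-\frac{\Delta^2H}{8(p-1)}\Bigr].
\end{align*}
Finally, $H\le G+M\le2G$, so the last expression is at least $A'G^p$. This
proves \eqref{eq:claim}.

\medskip\noindent\emph{Case 2: $w<1/M$.} Keep $G$ fixed. By \eqref{eq:uw},
there is $d_*\in(-1,d)$ for which the corresponding value of $w$ is
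$w_*=1/M$. Let $\lambda_*,\nu_*,u_*$ be the other quantities associated with
$d_*$. Then
\[
\lambda<\lambda_*,
\qquad
u_*-M=\frac\lambda{\lambda_*}(u-M),
\qquad
\nu_*=\frac{G+M}{2(M+M^{-1})}.
\]
Since $\psi$ is convex and $\psi(M)=0$, we have
$\lambda_*\psi(u_*)\le\lambda\psi(u)\le W(G,d)$. Also
$\psi_0(-1/M)=1+M^{-2}$, and therefore
\[
\nu_*\psi_0(-w_*)=\frac{G+M}{2M}.
\]
Applying \eqref{eq:claim} with $d_*$ in place of $d$ gives
\[
W(G,d)\ge A'G^p+\frac12-\delta-\frac G{2M}.
\]
Now use $G\le1+G^p/p$ and $1/M=1+\delta$ to conclude that
\[
W(G,d)\ge\Bigl(A'-\frac1{2pM}\Bigr)G^p-\frac32\delta=A_pG^p-\frac32\delta.
\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:Mp}}\label{sec:Mp}

Let $p>2$ and substitute $z=t^p\in(0,1]$. Since $z^{1-2/p}\ge z$,
\[
\frac{t-t^{p-1}}{1+t^p}
=z^{1/p}\,\frac{1-z^{1-2/p}}{1+z}
\le z^{1/p}\,\frac{1-z}{1+z}
\le z^{1/p}e^{-2z}
\le(2ep)^{-1/p}.
\]
The last step holds because $z^{1/p}e^{-2z}$ is largest at $z=1/(2p)$. At this
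value of $z$, we have $z^{1-2/p}=\frac1{2p}+O((\log p)/p^2)$, and hence
\[
\frac{1-z^{1-2/p}}{1+z}=e^{-1/p}\Bigl(1+O\Bigl(\frac{\log p}{p^2}\Bigr)\Bigr).
\]
Thus $M_p=(2ep)^{-1/p}\bigl(1+O((\log p)/p^2)\bigr)$. Expanding
$(2ep)^{-1/p}=\exp(-(\log(2p)+1)/p)$ completes the proof. \qed

\end{document}
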